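\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{de}[thm]{Definition}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Sep}{\mathrm{Sep}}

\title{An elementary proof of acylindrical hyperbolicity for automorphism groups of infinitely-ended groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Genevois and Horbez that $\Aut(G)$ is acylindrically hyperbolic whenever $G$ is finitely generated and has infinitely many ends. Using only cuts in a Cayley graph of $G$, we build a hyperbolic graph on which $\Aut(G)$ acts with a loxodromic WPD element. The one result used without proof is Osin's characterisation of acylindrical hyperbolicity by such actions.
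\end{abstract}

\tableofcontents

\section{Introduction}

\noindent
A group is \emph{acylindrically hyperbolic} when it has a nonelementary acylindrical action on a hyperbolic space \cite{Osin}. Many groups with this property pass it on to their automorphism groups. Genevois showed this for one-ended hyperbolic groups \cite{Gen}, and Genevois and Horbez then settled the case of infinitely many ends. The purpose of this paper is to give an elementary proof of their main theorem.

\begin{thm}[{Genevois--Horbez \cite[Theorem~1.1]{GH}}]\label{thm:main}
If $G$ is a finitely generated group with infinitely many ends, then $\Aut(G)$ is acylindrically hyperbolic.
\end{thm}

\noindent
The theorem covers $\Aut(\mathbb{F}_n)$ for $n\ge 2$. It has been applied to free-by-cyclic groups \cite{GH}, to invariant quasimorphisms \cite{FW} and to twisted conjugacy \cite{FIMSW}.

\medskip\noindent
The proof in \cite{GH}, which is the only earlier one we know of, verifies the axioms of the projection complex construction \cite{BBF,BBFS} for a family of axes in a tree. It relies on Stallings' theorem, Linnell's accessibility, a bounded backtracking estimate and limiting actions on real trees. It also needs an element that is elliptic in no small action on a real tree, and a theorem of Guirardel and Levitt \cite{GL} on the automorphisms fixing such an element. We keep from \cite{Gen,GH} the idea of studying the conjugation by a sufficiently complicated element, but use none of these tools. In particular, we never use the fact that $G$ splits over a finite subgroup.

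\paragraph*{A word on the proof.}
A \emph{cut} is an infinite subset of $G$ with infinite complement and finite boundary. Automorphisms permute the cuts, and preserve the relation $\le$ of inclusion up to a finite set. Fix a cut $H$. The main point is that there is a single element $g\in G$ such that
\begin{equation}\label{eq:intro}
\text{every cut has a left translate $D$ with } gH\le D\le H.
\end{equation}
For a free group this is easy to see. A cut colours the boundary of the Cayley tree in black and white. Consider a vertex, as far as possible from the root, beyond which both colours occur. One branch at this vertex is entirely white and another is entirely black. So if the label of a segment contains all reduced words of length two, some translate of the cut separates the two half-trees at the extremities of the segment. This observation is in the spirit of Whitehead's cut vertex lemma \cite{Whi}; see \cite{Lym} for a version of that lemma for groups acting on trees. A minimality argument of the same kind works in any Cayley graph.

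\medskip\noindent
Since \eqref{eq:intro} applies to all the cuts $\varphi(H)$ at once, it controls the whole of $\Aut(G)$, in two ways. First, $\varphi(H)$ crosses only a bounded number of its own translates, so it cannot cross both $H$ and $g^nH$ for $n$ large. Second, let $w$ be obtained by interleaving copies of $g$ with generators of $G$. If $\varphi$ sends $wH$ and $H$ between two given cuts, then \eqref{eq:intro} leaves finitely many possibilities for the image of each generator. These two facts are enough to build the required action.

\medskip\noindent
This last construction adapts known ones. The finiteness condition comes from Bowditch's annulus systems \cite{Bow}, which Sun used to characterise acylindrical hyperbolicity \cite{Sun}. Our graph and the proof of its hyperbolicity are modelled on Hagen's contact graph \cite{Hag}. Strongly separated walls were introduced by Behrstock and Charney \cite{BC}; for related ways of obtaining WPD elements from walls, see \cite{GenCube,PZ}.

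\paragraph*{Organization of the paper.}
Section~\ref{sec:prelim} recalls Osin's theorem and proves three basic facts about cuts. Section~\ref{sec:criterion} constructs a hyperbolic graph and a WPD element from two assumptions on a family of walls. Section~\ref{sec:ends} establishes \eqref{eq:intro} and deduces these assumptions for $\Aut(G)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{WPD elements}

\noindent
Let a group $\mathscr{A}$ act by isometries on a geodesic hyperbolic space $X$. An element $a\in\mathscr{A}$ is \emph{loxodromic} if $n\mapsto a^nx$ is a quasi-isometric embedding of $\mathbb{Z}$ for some $x\in X$. It is \emph{WPD} \cite{BF} if for all $x\in X$ and $r\ge 0$ there is $n\ge 1$ such that only finitely many elements of $\mathscr{A}$ move both $x$ and $a^nx$ by at most $r$. By the triangle inequality, it suffices to check this for one point $x$.

\begin{thm}[{Osin \cite[Theorem~1.2]{Osin}}]\label{thm:osin}
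A group which is not virtually cyclic, and which acts on a geodesic hyperbolic space with a loxodromic WPD element, is acylindrically hyperbolic.
\end{thm}

\subsection{Cuts}

\noindent
From now on, $G$ is a finitely generated group with infinitely many ends. Fix a locally finite Cayley graph, on which $G$ acts on the left. Write $d$ for its metric and $|x|=d(1,x)$. For $A\subseteq G$, let $A^*=G\setminus A$, and let $\partial A$ be the set of endpoints of the edges joining $A$ to $A^*$. A connected set of vertices that avoids $\partial A$ is contained in $A$ or in $A^*$.

\begin{de}
A subset $A\subseteq G$ is a \emph{cut} if $\partial A$ is finite and both $A$ and $A^*$ are infinite. Its \emph{sides} are $A$ and $A^*$, and its \emph{translates} are the cuts $yA$ with $y\in G$. We write $A\le B$ if $A\setminus B$ is finite, and $A<B$ if moreover $B\setminus A$ is infinite. A cut $D$ \emph{splits} $A$ if $A\cap D$ and $A\cap D^*$ are both infinite. It \emph{crosses} $A$ if it splits both sides of $A$.
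\end{de}

\noindent
Crossing is a symmetric relation. If $D$ splits $A$ and $A\le B$, then $D$ splits $B$. The intersection of two cuts is either finite or a cut. Since $G$ has infinitely many ends, it contains arbitrarily large families of pairwise disjoint cuts. Finally, $\partial A$ is finite if and only if $A$ and $Ax$ differ by a finite set for every $x\in G$. Hence automorphisms of $G$ send cuts to cuts.

\medskip\noindent
The next three lemmas express well-known properties of the action of $G$ on its space of ends; the first is a classical step in the theory of ends (see \cite{SW}). We prove them all.

\begin{lemma}\label{lem:nest}
Let $A,B$ be cuts such that $\partial A\cup\partial B$ is contained in the ball of radius $r$ around $1$. If $y\in A$ and $|y|>2r$, then one side of $yB$ is a proper subset of $A$.
\end{lemma}

\begin{proof}
Call this ball $K$. The connected set $yK$ contains $y$ and avoids $K$, so $yK\subseteq A\setminus K$. The set $A^*\cup K$ is connected, because a path from a point of $A^*$ to $1$ meets $K$ before it can leave $A^*$. This set avoids $yK\supseteq\partial(yB)$, so it is contained in one side of $yB$. The other side is contained in $A\setminus K\subsetneq A$.
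\end{proof}

\begin{lemma}\label{lem:contract}
For any two cuts $A,B$, there is $y\in G$ such that $yB<A$.
\end{lemma}

\begin{proof}
We first show that every cut $C$ contains arbitrarily many pairwise disjoint cuts. Take pairwise disjoint cuts $C_0,\dots,C_k$, and $y\in C$ with $|y|$ large. By Lemma~\ref{lem:nest}, each $yC_i$ is contained in $C$ or contains $C^*$. The latter happens for at most one $i$, so $C$ contains $k$ disjoint cuts.

\medskip\noindent
Next we show that $B^*$ contains a translate of $B$. For $n\ge1$, let $S_n=\{x\in G\mid d(x,B)=n\}$. A cut $C\subseteq B^*$ meets $S_n$ as soon as $n$ exceeds the maximum of $d(\cdot,B)$ on $\partial C$. Indeed, as $C$ is infinite and $\partial B$ is finite, some point of $C$ is at distance more than $n$ from $B$, and a shortest path from this point to $B$ reaches $S_n$ before meeting $\partial C$. By the first paragraph, $|S_n|\to\infty$.

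\medskip\noindent
Let $r$ be such that $\partial B$ is contained in the ball of radius $r$ around $1$. For $n$ large, there are $x,z\in S_n$ such that $y=xz^{-1}$ satisfies $|y|>2r$. Then $d(x,B)=d(x,yB)=n$. By Lemma~\ref{lem:nest}, a side of $yB$ is contained in a side of $B$. We cannot have $yB^*\subseteq B$, since $x\notin B\cup yB$. If one of $B$ and $yB$ contained the other, then a point of the smaller set nearest to $x$ would belong to both $\partial B$ and $\partial(yB)$, which are disjoint. The only remaining possibility is $yB\subseteq B^*$.

\medskip\noindent
To conclude, the first paragraph gives a cut $A'<A$. By Lemma~\ref{lem:nest}, it contains a translate of $B$ or of $B^*$, and so in either case a translate of $B$.
\end{proof}

\noindent
In particular every cut $A$ is split by some cut, namely by any cut $D<A$.

\begin{lemma}\label{lem:finite}
Let $H,D,D'$ be cuts. There are only finitely many $y\in G$ such that $D$ splits $yH$ and $D'$ splits $yH^*$. In particular, for all cuts $P,Q$, the following sets are finite:
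$$\{y\in G\mid yH\text{ crosses }H\}\quad\text{and}\quad\{y\in G\mid P\le yH\le Q\}.$$
\end{lemma}

\begin{proof}
The four intersections of a side of $D$ with a side of $D'$ cover $G$, and each is finite or a cut. By Lemma~\ref{lem:nest}, for all but finitely many $y$, some side of $yH$ is contained in one of them. That side is split by neither $D$ nor $D'$. For the first particular case, take $D=D'=H$. For the second, take $D$ splitting $P$ and $D'$ splitting $Q^*$.
\end{proof}

\section{A general criterion for acylindrical hyperbolicity}\label{sec:criterion}

\noindent
In this section, a group $\mathscr{A}$ acts by automorphisms on a Boolean algebra, with order $\le$ and complementation $P\mapsto P^*$. In the application, $\Aut(G)$ will act on the subsets of $G$ modulo finite sets.

\subsection{Walls}

\noindent
Fix an element $H\neq 0,1$ of the algebra. A \emph{half-space} is an element $\varphi H$ or $\varphi H^*$ with $\varphi\in\mathscr{A}$. A \emph{wall} is a pair $\{P,P^*\}$ of half-spaces, called its \emph{sides}. Two walls \emph{cross} if no side of one is $\le$ a side of the other. A wall \emph{lies in} a half-space $R$ if one of its sides is $<R$. Given walls $Y$ and $Z=\{R,R^*\}$, exactly one of the following holds:
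$$Y=Z,\qquad Y\text{ crosses }Z,\qquad Y\text{ lies in }R,\qquad Y\text{ lies in }R^*.$$
We say that $Z$ \emph{separates} two walls $Y,Y'$ if they lie in opposite sides of $Z$. Equivalently, $P<R<Q$ for suitable sides $P,R,Q$ of $Y,Z,Y'$ respectively. Let $\Sep(Y,Y')$ be the set of walls separating $Y$ and $Y'$. It is empty if $Y$ and $Y'$ are equal or cross. Moreover,
\begin{equation}\label{eq:interval}
Z\in\Sep(Y,Y')\quad\Longrightarrow\quad\Sep(Y,Z)\subseteq\Sep(Y,Y')\setminus\{Z\}.
\end{equation}
Indeed, let $P<R<Q$ be as above. Since $Y$ does not lie in $R^*$, a wall separating $Y$ and $Z$ has a side $R'<R$ in which $Y$ lies, and then $R'<Q$.

\subsection{The criterion}

\begin{prop}\label{prop:criterion}
Assume that $a\in\mathscr{A}$ satisfies $aH<H$ and the following conditions.
\begin{enumerate}
\item \textbf{Finiteness:} For all half-spaces $P,Q$, only finitely many $\varphi\in\mathscr{A}$ satisfy $P\le\varphi aH$ and $\varphi H\le Q$.
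\item \textbf{Strong separation:} No wall crosses both $\{H,H^*\}$ and $\{aH,aH^*\}$.
\end{enumerate}
Then $\mathscr{A}$ acts on a connected hyperbolic graph, with $a$ loxodromic and WPD.
\end{prop}

\begin{proof}
For $i\in\mathbb{Z}$, set $H_i=a^iH$ and $W_i=\{H_i,H_i^*\}$, so that $H_{i+1}<H_i$. For two walls $Y,Y'$, set
$$N(Y,Y')=\{\varphi\in\mathscr{A}\mid \varphi W_0,\ \varphi W_1\in\Sep(Y,Y')\}.$$
If $\varphi$ belongs to this set, then one of $Y,Y'$ lies in $\varphi H_1$, hence in $\varphi H_0$, and so the other lies in $\varphi H_0^*$. Thus $P<\varphi H_1$ and $\varphi H_0<Q$ for some $P,Q$ among the sides of $Y$ and $Y'$. By Assumption~1, $N(Y,Y')$ is finite.

\medskip\noindent
Let $X$ be the graph whose vertices are the walls, two distinct walls $Y,Y'$ being adjacent when $N(Y,Y')=\emptyset$. Since $N(\psi Y,\psi Y')=\psi N(Y,Y')$ for all $\psi\in\mathscr{A}$, the group $\mathscr{A}$ acts on $X$.

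\begin{claim}\label{claim:hyp}
The graph $X$ is connected and hyperbolic.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:hyp}]
Any two walls $Y,Y'$ are joined by a path $p$ whose interior vertices belong to $\Sep(Y,Y')$. We prove this by induction on $|N(Y,Y')|$, the empty case being clear. If $\varphi\in N(Y,Y')$, put $Z=\varphi W_0$. By \eqref{eq:interval}, both $N(Y,Z)$ and $N(Z,Y')$ are contained in $N(Y,Y')\setminus\{\varphi\}$. Induction provides paths from $Y$ to $Z$ and from $Z$ to $Y'$, and their concatenation is as required, again by \eqref{eq:interval}.

\medskip\noindent
Every $Z\in\Sep(Y,Y')$ is within distance $1$ of every path $q$ from $Y$ to $Y'$. This is clear if some vertex of $q$ equals or crosses $Z$. Otherwise each vertex of $q$ lies in a side of $Z$, so $Z$ separates two consecutive vertices $U,U'$ of $q$. Then $N(U,Z)\subseteq N(U,U')=\emptyset$ by \eqref{eq:interval}, so $Z$ is adjacent to $U$.

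\medskip\noindent
Now let $\gamma$ be a geodesic from $Y$ to $Y'$. Replace each interior vertex of $p$ by a vertex of $\gamma$ at distance at most $1$. The resulting sequence goes from one end of $\gamma$ to the other in steps of length at most $3$. So every vertex of $\gamma$ is within distance $2$ of a vertex of $p$, and hence within distance $3$ of every path from $Y$ to $Y'$. In particular, geodesic triangles are uniformly slim.
\end{proof}

\begin{claim}\label{claim:ball}
Let $n\in\mathbb{Z}$, and let $r\ge0$ be an integer. Every wall at distance at most $r$ from $W_n$ lies both in $H_{n-2r-1}$ and in $H^*_{n+2r+1}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:ball}]
For each $i$, every wall lies in $H_i$ or in $H_{i+1}^*$. This is clear for $W_i$ and $W_{i+1}$. By Assumption~2, any other wall lies in a side of $W_i$ or of $W_{i+1}$, and each of these four sides is $\le H_i$ or $\le H_{i+1}^*$.

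\medskip\noindent
On the other hand,
\begin{equation}\label{eq:apart}
\text{if $Y$ lies in $H_i^*$ and $Y'$ lies in $H_{i+1}$, then $a^i\in N(Y,Y')$,}
\end{equation}
so that $Y$ and $Y'$ are not adjacent. Therefore a neighbour of a wall lying in $H_j$ cannot lie in $H_{j-1}^*$, and must lie in $H_{j-2}$. Likewise, a neighbour of a wall lying in $H_j^*$ cannot lie in $H_{j+1}$, and must lie in $H_{j+2}^*$. As $W_n$ lies in $H_{n-1}$ and in $H_{n+1}^*$, the claim follows by induction on $r$.
\end{proof}

\noindent
Since $W_0$ does not lie in $H_0$, Claim~\ref{claim:ball} gives $d_X(W_0,W_n)\ge n/2$ for all $n\ge0$. So $a$ is loxodromic.

\medskip\noindent
Finally, fix an integer $r\ge 0$ and let $n=4r+3$. Suppose that $\varphi\in\mathscr{A}$ moves both $W_0$ and $W_n$ by at most $r$. By Claim~\ref{claim:ball}, the wall $\varphi W_0$ lies in $H_{2r+1}^*$ and the wall $\varphi W_n$ lies in $H_{2r+2}$. By \eqref{eq:apart}, the element $\varphi^{-1}a^{2r+1}$ belongs to the finite set $N(W_0,W_n)$. So $a$ is WPD.
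\end{proof}

\section{Infinitely-ended groups}\label{sec:ends}

\noindent
We return to the group $G$, and fix a cut $H$. Consider the monoid
$$\Sigma=\{g\in G\mid gH\le H\},$$
and for $g\in\Sigma$, let $I(g)$ be the set of cuts $D$ with $gH<D<H$. For all $x,g,z\in\Sigma$, we have
\begin{equation}\label{eq:concat}
xI(g)\subseteq I(xgz),
\end{equation}
because $xgzH\le xgH<xD<xH\le H$ whenever $D\in I(g)$.

\subsection{An interval containing a translate of every cut}

\noindent
The heart of the proof is the following lemma, in which the constant does not depend on the cut $D$.

\begin{lemma}\label{lem:turn}
There is $\ell\ge 0$ with the following property. For every cut $D$, there are $y,z\in G$ with $d(y,z)\le\ell$ such that some side of $yH$ is $\le D$ and some side of $zH$ is $\le D^*$.
\end{lemma}

\begin{proof}
Let $r$ be such that $\partial H$ is contained in the ball of radius $r$ around $1$, and set $\ell=4r+2$. Let $\mathcal{H}$ be the set of translates of $H$ and $H^*$. If $D$ splits neither side of $H$, then one side is $\le D$ and the other is $\le D^*$, and we take $y=z=1$.

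\medskip\noindent
Otherwise $D$ splits some $M\in\mathcal{H}$. Choose a cut $D'$ splitting $M^*$. It also splits the complement of every cut contained in $M$. So by Lemma~\ref{lem:finite}, applied to $H$ and to $H^*$, only finitely many members of $\mathcal{H}$ contained in $M$ are split by $D$. Take one that is minimal for inclusion. The conclusion is unaffected by translating $D$ or by exchanging $H$ and $H^*$, so we may assume that this minimal member is $H$. Thus $D$ splits $H$, but splits no member of $\mathcal{H}$ properly contained in $H$.

\medskip\noindent
Let $L=\{y\in H\mid |y|>2r\}$. For $y\in L$, Lemma~\ref{lem:nest} provides a side $H_y$ of $yH$ properly contained in $H$. By minimality, either $H_y\le D$ or $H_y\le D^*$. Call $y$ \emph{white} in the first case and \emph{black} in the second. Both colours occur. Indeed, $H\cap D$ is a cut, so for $y\in H\cap D$ with $|y|$ large, Lemma~\ref{lem:nest} gives a side of $yH$ contained in $H\cap D$. This side must be $H_y$, so $y$ is white. In the same way, $H\cap D^*$ contains a black point.

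\medskip\noindent
A geodesic from a point of $L$ to $1$ stays in $L$ until it reaches the sphere of radius $2r+1$ around $1$, and this sphere has diameter at most $\ell$. Hence a white point and a black point are joined by a sequence in $L$ whose steps have length at most $\ell$. Two consecutive terms have different colours, and these are the required points.
\end{proof}

\begin{prop}\label{prop:universal}
There is $g\in\Sigma$ such that every cut has a translate in $I(g)$.
\end{prop}

\begin{proof}
In the notation of Lemma~\ref{lem:turn}, we have $U\le y^{-1}D\le V$, where $U$ is a side of $H$ and $V$ is a side of $y^{-1}zH$. Since $|y^{-1}z|\le\ell$, only finitely many pairs $U_1\le V_1,\dots,U_k\le V_k$ arise as $D$ varies. By Lemma~\ref{lem:contract}, we can choose $t_i\in G$ with $t_iV_i<H$, and then $g_i\in G$ with $g_iH<t_iU_i$. Then $g_i\in\Sigma$, and every cut has a translate in some $I(g_i)$. By \eqref{eq:concat}, the product $g=g_1\cdots g_k$ is as required.
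\end{proof}

\subsection{Finiteness}

\noindent
We now insert generators of $G$ between copies of $g$. These have to be chosen in $\Sigma$.

\begin{lemma}\label{lem:generate}
The group $G$ is generated by a finite subset of $\Sigma$.
\end{lemma}

\begin{proof}
As $G$ is finitely generated, it suffices to show that every $s\in G$ belongs to $\langle\Sigma\rangle$. Take two disjoint cuts contained in $H^*$. For at least one of them, say $B$, the set $sH\cap B^*$ is infinite, so $A=H\cap s^{-1}B^*$ is a cut. By Lemma~\ref{lem:contract}, there are $u,v\in G$ with $vH\le A$ and $uB^*\le H$. Then
$$vH\le A\le H,\qquad uH\le uB^*\le H,\qquad usvH\le usA\le uB^*\le H.$$
So $u$, $v$ and $usv$ belong to $\Sigma$, and $s\in\langle\Sigma\rangle$.
\end{proof}

\begin{prop}\label{prop:w}
There is $w\in\Sigma$ with the following properties.
\begin{enumerate}
\item[(i)] Every cut has a translate in $I(w)$. In particular $wH<H$.
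\item[(ii)] For all cuts $P,Q$, only finitely many $\varphi\in\Aut(G)$ satisfy $P\le\varphi(wH)$ and $\varphi(H)\le Q$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $g$ be given by Proposition~\ref{prop:universal}, and let $s_1,\dots,s_m\in\Sigma$ generate $G$, with $s_1=1$. Set
$$x_0=1,\qquad x_j=gs_1\,gs_2\cdots gs_j\quad(1\le j\le m),\qquad w=x_mg.$$
The elements $x_j$ generate $G$, since $x_1=g$ and $x_{j-1}^{-1}x_j=gs_j$. For $0\le j\le m$ we have $x_j\in\Sigma$ and $w\in x_jg\Sigma$, so $x_jI(g)\subseteq I(w)$ by \eqref{eq:concat}. The case $j=0$ proves (i).

\medskip\noindent
For (ii), let $F=\{y\in G\mid P\le yH\le Q\}$, a finite set by Lemma~\ref{lem:finite}. Let $\varphi$ be as in the statement. The cut $\varphi^{-1}(H)$ has a translate $D\in I(g)$, and then $\varphi(D)=yH$ for some $y\in G$. Applying $\varphi$ to $wH\le x_jD\le H$, we get
$$P\le\varphi(x_j)yH\le Q\qquad(0\le j\le m).$$
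So $\varphi(x_j)y\in F$ for all $j$, and in particular $y\in F$. Thus $\varphi$ maps the generating set $\{x_1,\dots,x_m\}$ into the finite set $FF^{-1}$, which leaves finitely many possibilities for $\varphi$.
\end{proof}

\subsection{Acylindrical hyperbolicity of $\Aut(G)$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The group $\Aut(G)$ acts on the Boolean algebra of subsets of $G$ modulo finite sets. For a cut $A$ and $x\in G$, the sets $xAx^{-1}$ and $xA$ differ by a finite set. So the inner automorphism $\ad_x$ acts on classes of cuts as the left translation by $x$.

\medskip\noindent
Let $w$ be given by Proposition~\ref{prop:w}. Using Lemma~\ref{lem:finite}, choose an integer
$$n>\left|\{y\in G\mid yH\text{ crosses }H\}\right|.$$
We apply Proposition~\ref{prop:criterion} to the class of $H$ and to $a=\ad_{w^n}$. Note that $w^nH\le wH<H$.

\medskip\noindent
\textbf{Finiteness.} Since $\varphi(w^nH)\le\varphi(wH)$, this follows from Proposition~\ref{prop:w}(ii).

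\medskip\noindent
\textbf{Strong separation.} Suppose that $D=\varphi(H)$ crosses both $H$ and $w^nH$, where $\varphi\in\Aut(G)$. By Proposition~\ref{prop:w}(i), there is $x\in G$ with $wH<xD<H$. Then
$$w^nH<w^{n-1}xD<\dots<wxD<xD<H.$$
As $D$ splits $w^nH$ and $H^*$, it crosses each of the $n$ distinct translates $w^jxD$ with $0\le j<n$. Applying $\varphi^{-1}$, we find that $H$ crosses $n$ distinct translates of itself, contrary to the choice of $n$.

\medskip\noindent
So $\Aut(G)$ acts on a hyperbolic graph with $a$ loxodromic and WPD. By Theorem~\ref{thm:osin}, it only remains to see that $\Aut(G)$ is not virtually cyclic. Applying Lemma~\ref{lem:contract} to two disjoint cuts contained in $H$, we find $u,v\in\Sigma$ with $uH\cap vH$ finite. For every $k\ge1$ we have $u^kv^kH\le uH$ and $v^ku^kH\le vH$, so $\ad_u^k$ and $\ad_v^k$ do not commute. Hence $\Inn(G)$ is not virtually cyclic, and neither is $\Aut(G)$.
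\end{proof}

\begin{remark}
The WPD element is inner, so the same action shows that every subgroup of $\Aut(G)$ containing $\Inn(G)$ is acylindrically hyperbolic. This covers the infinitely-ended case of \cite[Theorem~1.3]{GH} on relatively hyperbolic groups. The one-ended case of that theorem is proved in \cite{GH} by a separate argument using JSJ decompositions, which we do not revisit.
\end{remark}

\begin{remark}
In the proof of Claim~\ref{claim:hyp}, we saw that a geodesic of $X$ stays uniformly close to every path with the same endpoints. By Manning's bottleneck criterion \cite[Theorem~4.6]{Man}, a graph with this property is quasi-isometric to a tree.
\end{remark}

\end{document}
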